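\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}

\title{Unique sparticle masses from four kinematic endpoints,\\ and the limit on their precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mass determination in the decay chain
$\tilde q\to\tilde\chi^0_2\to\tilde\ell\to\tilde\chi^0_1$, whose visible products are a jet $j$ and two leptons $\ell_n,\ell_f$ of unknown order. The four endpoints of Matchev, Moortgat, Pape and Park leave two solutions for the slepton mass, and choosing between them takes a fifth endpoint or a two-dimensional distribution. We prove that the upper endpoints of
$m^2_{\ell\ell}$, $m^2_{j\ell_n}+m^2_{j\ell_f}$, $m^5_{\ell\ell}\,m_{j\ell_n}m_{j\ell_f}$ and $m_{\ell\ell}(m_{j\ell_n}+m_{j\ell_f})^4$
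determine all four masses uniquely for every on-shell spectrum. Each endpoint is a single analytic function on the whole parameter space, and four is the smallest possible number. Any other pair of positive integers in place of the exponents 5 and 4 produces duplicate spectra. We also find the optimal statistical rate for this chain. With $N$ perfectly measured signal events, a fit to the phase space boundary determines all masses with errors of order $N^{-2}$, even if all three visible particles are indistinguishable. No method has a better worst-case rate, even if their order is known.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A cascade decay which ends in an invisible particle produces no resonance peaks, so its masses have to be inferred from the limits of the visible phase space. The oldest technique of this kind is the method of kinematic endpoints \cite{Hinchliffe,Allanach,Gjelsten} (see \cite{Review} for a review). Its standard test case is the chain of two-body decays
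\begin{equation}
D\to jC\to j\ell_nB\to j\ell_n\ell_fA,\qquad m_D>m_C>m_B>m_A>0 .
\label{chain}
\end{equation}
In supersymmetry $D$ is a squark, $B$ is a slepton, and $C$ and $A$ are neutralinos. We take the jet and the ``near'' and ``far'' leptons to be massless, and we neglect particle widths and backgrounds.

With $R_{ij}=m_i^2/m_j^2$, we use the notation of \cite{Burns,MMPP}:
\begin{align}
L&=m_C^2(1-R_{BC})(1-R_{AB}), & n&=(m_D^2-m_C^2)(1-R_{BC}),\nonumber\\
f&=(m_D^2-m_C^2)(1-R_{AB}), & p&=R_{BC}\,f .
\end{align}
Here $L$, $n$ and $f$ are the endpoints of $m^2_{\ell\ell}$, $m^2_{j\ell_n}$ and $m^2_{j\ell_f}$. We also abbreviate
\begin{equation}
S=n+p,\qquad \delta=f-p,\qquad P=np,\qquad Q=nf .
\end{equation}
The spectra (\ref{chain}) correspond one-to-one to the points $\theta=(L,n,p,f)$ of the open convex set
\begin{equation}
\Theta=\{L>0,\ \ 0<p<f<n+p\},
\end{equation}
the inverse relations being
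\begin{equation}
m_A^2=\frac{Lp(n-\delta)}{\delta^2},\quad
m_B^2=\frac{Lnp}{\delta^2},\quad
m_C^2=\frac{Lnf}{\delta^2},\quad
m_D^2=\frac{(L+\delta)nf}{\delta^2}.
\label{masses}
\end{equation}
The task is to find $\theta$ without knowing which lepton is which. The next two subsections review what is known about the uniqueness and the precision of the answer.

\subsection{Duplicate solutions}

The four conventional endpoints, those of $m_{\ell\ell}$, $m_{j\ell\ell}$, $m_{j\ell(lo)}$ and $m_{j\ell(hi)}$, are not independent in part of the parameter space \cite{Gjelsten}. Exact duplicates survive even after the $m_{j\ell\ell}$ threshold is added as a fifth measurement \cite{Burns}.

Matchev, Moortgat, Pape and Park \cite{MMPP} proposed to use variables which are symmetric in the two leptons. They measure $L$, the endpoint $S$ of $m^2_{j\ell_n}+m^2_{j\ell_f}$, and the two edges $\max(n,f)$ and $\min(n,f)$ of the combined $m^2_{j\ell}$ histogram. The last of these lies in the interior of that histogram. The four numbers fix $m_A$, $m_C$ and $m_D$, but cannot distinguish $m_B$ from
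\begin{equation}
m_B'=m_Am_C/m_B .
\label{fake}
\end{equation}
They remove this ambiguity with a fifth endpoint. Alternatively, one can identify $n$, $p$ and $f$ separately from the outlines of two-dimensional scatter plots \cite{Costanzo,Burns}. We know of no earlier set of four one-dimensional endpoints which has a unique solution throughout $\Theta$.

\subsection{Statistical precision}

Later work moved to the full three-dimensional phase space, where the event density diverges on the boundary \cite{Byers,Agrawal}. Agrawal, Kilic, White and Yu \cite{Agrawal} showed with pseudoexperiments, for distinguishable particles, that a fit to this boundary is much more precise than a conventional endpoint analysis. Debnath et al.\ \cite{Debnath1,Debnath2} included backgrounds, resolution and the near-far ambiguity. In these studies the evidence that the fit selects the true spectrum is numerical. For three indistinguishable jets, Kim, Matchev and Park \cite{Kim} derived the endpoints of the sorted invariant masses. To our knowledge, uniqueness of the spectrum has not been proved in that case, and the best attainable dependence of the error on the number of events has not been determined in any of these cases.

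\subsection{Posing the problem}

Ref.~\cite{MMPP} asked for a method which uses only one-dimensional distributions, only upper endpoints, and no piecewise-defined formulas. We keep those conditions and add three more:
\begin{itemize}
\item Only four endpoints are measured.
\item Each is the absolute maximum of a variable whose definition involves no trial masses and no earlier measurement.
\item All four masses are determined uniquely, for every spectrum (\ref{chain}).
\end{itemize}
Section~\ref{sec:variables} introduces the variables. Section~\ref{sec:analysis} proves that they meet these conditions, explains the choice of exponents, and gives the optimal statistical rate. Section~\ref{sec:examples} evaluates the endpoints at two study points, and Section~\ref{sec:conclusions} concludes. The statistical proofs are in Appendix~\ref{app}.

\section{New variables}
\label{sec:variables}

From \cite{MMPP} we retain the two measurements
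\begin{equation}
\max m^2_{\ell\ell}=L,\qquad \max\,(m^2_{j\ell_n}+m^2_{j\ell_f})=S ,
\end{equation}
which hold on all of $\Theta$. That paper also considered the product and the linear sum of the two jet-lepton masses, but left them out of its basic set because their endpoints are piecewise-defined. (Symmetrized invariants were used for a different topology in \cite{Huang}.) We cure this defect by weighting both with a power of the dilepton mass:
\begin{equation}
V_p=m^5_{\ell\ell}\,m_{j\ell_n}m_{j\ell_f},\qquad
V_s=m_{\ell\ell}\,(m_{j\ell_n}+m_{j\ell_f})^4 .
\label{variables}
\end{equation}
We express their endpoints through two quantities $X$ and $Y$ of dimension mass squared,
\begin{equation}
V_p^{max}=L^{5/2}X,\qquad V_s^{max}=L^{1/2}\,Y^2 .
\end{equation}

\subsection{Maxima at fixed dilepton mass}
\label{sec:conditional}

Let $b=m^2_{\ell\ell}/L$ and $u=\sqrt{1-b}$, both in $[0,1]$. At fixed $b$,
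\begin{align}
\max\ 2\,m_{j\ell_n}m_{j\ell_f}&=t(u)\equiv\sqrt{Pu^2+Qb}+\sqrt P\,u,\label{t}\\
\max\ (m_{j\ell_n}+m_{j\ell_f})^2&=W(u)\equiv S+\delta\, b+2\sqrt P\,u.\label{W}
\end{align}

To derive these formulas, go to the rest frame of $C$, where
\[
2m_CE_j=m_D^2-m_C^2,\qquad 2m_CE_n=m_C^2-m_B^2,\qquad 2m_CE_f=m_B^2-m_A^2+m^2_{\ell\ell}.
\]
The direction of the jet is unconstrained. If it makes angles $\vartheta_n,\vartheta_f$ with the leptons, then
\begin{equation}
m^2_{j\ell_n}=n\sin^2\frac{\vartheta_n}2,\qquad
m^2_{j\ell_f}=g\sin^2\frac{\vartheta_f}2,\qquad g=4E_jE_f=p+\delta\,b .
\label{angles}
\end{equation}
The angle $\gamma$ between the leptons follows from $m^2_{\ell\ell}=4E_nE_f\sin^2(\gamma/2)$:
\begin{equation}
g\sin^2\frac\gamma2=fb,\qquad g\cos^2\frac\gamma2=p(1-b).
\label{gamma}
\end{equation}
Put $\chi_i=(\pi-\vartheta_i)/2\in[0,\pi/2]$, so that $m_{j\ell_n}=\sqrt n\cos\chi_n$ and $m_{j\ell_f}=\sqrt g\cos\chi_f$. The triangle inequality on the sphere gives $\chi_n+\chi_f\ge\gamma/2$. Every pair with $\chi_n+\chi_f=\gamma/2$ is realized, by a jet pointing opposite to a point on the short arc between the leptons. Both masses decrease with $\chi_i$, so the maxima are attained on this arc. There
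\begin{align*}
2\,m_{j\ell_n}m_{j\ell_f}&=\sqrt{ng}\,\bigl[\cos(\chi_n-\chi_f)+\cos(\gamma/2)\bigr],\\
m_{j\ell_n}+m_{j\ell_f}&={\rm Re}\bigl[e^{-i\chi_n}(\sqrt n+\sqrt g\,e^{i\gamma/2})\bigr].
\end{align*}
The first expression is largest at $\chi_n=\chi_f$. The second is largest at $\chi_n=\arg(\sqrt n+\sqrt g\,e^{i\gamma/2})$, which lies in $[0,\gamma/2]$. Since $ng=Pu^2+Qb$ and $\sqrt{ng}\cos(\gamma/2)=\sqrt P\,u$, we obtain (\ref{t}) and (\ref{W}).

As a check, $t$ is stationary at $u^2=R_{BC}/(1-R_{BC})$ and $W$ at $u=\sqrt P/\delta$. These points leave the interval $[0,1]$ at $R_{BC}=1/2$ and at $R_{BC}=(1-R_{AB})/(2-R_{AB})$, which are exactly the region boundaries found in \cite{MMPP}.

The weights in (\ref{variables}) keep the maximum inside the interval. We have
\begin{equation}
X=\tfrac12\max_{0\le u\le1}(1-u^2)^{5/2}\,t(u),\qquad
Y=\max_{0\le u\le1}(1-u^2)^{1/4}\,W(u).
\label{XY}
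\end{equation}
For all $n,p>0$ and $\delta\ge0$, the functions $t$ and $W$ are positive and concave, with positive slope at $u=0$. The logarithm of each function maximized in (\ref{XY}) therefore has a strictly negative second derivative, increases at $u=0$, and tends to $-\infty$ at $u=1$. It has exactly one stationary point, a nondegenerate interior maximum. By the implicit function theorem, $X$ and $Y$ are analytic on this whole domain, including $\delta=0$. The same argument works for any positive powers of $1-u^2$.

\subsection{The weighted product $m^5_{\ell\ell}\,m_{j\ell_n}m_{j\ell_f}$}

With $r=R_{BC}=P/Q$, the endpoint is
\begin{equation}
X=\frac12\sqrt{\frac{Q}{1-2\xi}}\left(\frac{6-7\xi}{6-6\xi}\right)^3,\qquad
\xi=\frac{3+r-\sqrt{9-r+r^2}}{7}.
\label{X}
\end{equation}
To see this, trade $u$ for $\xi=\sqrt P\,u/t$, which increases from $0$ to $1/2$. Eq.~(\ref{t}) gives
\[
t^2=\frac{Qb}{1-2\xi},\qquad b=\frac{r(1-2\xi)}{\xi^2+r(1-2\xi)} .
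\]
Thus $b^5t^2$ is stationary when $r(1-2\xi)=6\xi-7\xi^2$. Only the smaller root is below $1/2$, and there $b=(6-7\xi)/(6-6\xi)$.

We shall need the dependence of $X$ on $P$ and $Q$. Let $v$ be the maximizing value of $u$, so that $t'(v)=5v\,t(v)/(1-v^2)$. Because the maximum is stationary, derivatives with respect to parameters can be taken at fixed $v$. Both $\partial_PX$ and $\partial_QX$ are then positive, and their ratio is
\begin{equation}
\kappa\equiv\frac{\partial_PX}{\partial_QX}
=\frac{v\,t(v)}{\sqrt P\,(1-v^2)}
=\frac{t'(v)}{5\sqrt P}
=\frac15\left[1-\frac{(Q-P)\,v}{\sqrt P\sqrt{Pv^2+Q(1-v^2)}}\right].
\label{kappa}
\end{equation}
The last denominator is at least $P$, and $(Q-P)/P=\delta/p$. Hence
\begin{equation}
\frac15\Bigl(1-\frac\delta p\Bigr)\le\kappa\le\frac15 .
\label{kappabound}
\end{equation}

\subsection{The weighted sum $m_{\ell\ell}(m_{j\ell_n}+m_{j\ell_f})^4$}

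The endpoint is
\begin{equation}
Y=b^{1/4}\bigl(S+\delta\,b+2\sqrt P\,u\bigr),\qquad b=1-u^2,
\label{Y}
\end{equation}
where $u$ is the unique solution in $(0,1)$ of the stationarity condition $uW=2bW'$. This is the cubic equation
\begin{equation}
4\sqrt P\,b=u\,\bigl(S+5\delta\,b+2\sqrt P\,u\bigr).
\label{cubic}
\end{equation}
Since $S\ge2\sqrt P$, it implies $2(1-u^2)\ge u(1+u)$, that is, $u\le2/3$ and $u/b\le6/5$. We shall need the combination
\begin{equation}
\lambda\equiv\frac ub\sqrt{\frac np}=\frac{4n}{S+5\delta\,b+2\sqrt P\,u}.
\end{equation}
The first form gives an upper bound on $\lambda$. The second, with $b\le1$ and $2\sqrt P\,u\le2S/3$, gives a lower bound:
\begin{equation}
\frac{12\,n}{5(S+3\delta)}\le\lambda\le\frac65\sqrt{\frac np}.
\label{lambdabound}
\end{equation}

\section{Theoretical analysis}
\label{sec:analysis}

\subsection{The solution for the mass spectrum and its uniqueness}
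\label{sec:unique}

Our main result is the following.

\begin{quote}\em
No two distinct spectra (\ref{chain}) have the same four endpoints $L$, $S$, $V_p^{max}$ and $V_s^{max}$. The masses are analytic functions of these endpoints.
\end{quote}

The endpoints are equivalent to $(L,S,X,Y)$, and the last three of these depend only on $(n,p,f)$. We shall describe all triples with the measured $S$ and $X$, and then show that $Y$ takes each value at most once among them. It is convenient to work on the larger domain $n,p>0$, $\delta\ge0$.

\paragraph{The triples with given $S$ and $X$.}
The function $X(P,Q)$ increases strictly in both arguments and is unbounded in $Q$. On the diagonal it is proportional to $\sqrt P$, so there is one $P_*$ for which $X(P_*,P_*)$ equals the measured value. For $P\le P_*$ the measured value fixes a unique smooth function $Q(P)\ge P$, with $dQ/dP=-\kappa$, and $Q(P)=P$ only at $P_*$. For $P>P_*$ there is no solution with $Q\ge P$. The triples are therefore labelled by $n$ alone:
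\begin{equation}
p=S-n,\qquad f=\frac{Q\bigl(n(S-n)\bigr)}{n},\qquad
n\in I\equiv\{0<n<S:\ n(S-n)\le P_*\}.
\label{family}
\end{equation}

\paragraph{Monotonicity of $Y$.}
Along this family,
\[
\frac{dP}{dn}=p-n,\qquad \frac{df}{dn}=-\frac{f+\kappa(p-n)}{n}.
\]
Write $W=b(n+f)+u^2S+2u\sqrt P$ and differentiate (\ref{Y}) at fixed $u$, as stationarity allows. Using $n-f=-\delta-(p-n)$, we find
\begin{equation}
\frac{dY}{dn}=\frac{b^{5/4}}{n}\,H,\qquad H=-\delta+(p-n)(\lambda-\kappa-1).
\label{H}
\end{equation}
We claim that
\begin{equation}
H\le-\delta/3 .
\label{key}
\end{equation}
There are three cases, each of which uses (\ref{kappabound}) and (\ref{lambdabound}).
\begin{enumerate}
\item Suppose $n\le p$. Then $\lambda\le6/5$, so $\lambda-\kappa-1\le\delta/(5p)$ and $H\le-4\delta/5$.
\item Suppose $n>p$ and $d\equiv\delta/(n-p)\le1/3$. Then $S+3\delta\le2n$, so $\lambda\ge6/5\ge1+\kappa$ and $H\le-\delta$.
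\item Suppose $n>p$ and $d>1/3$. Then $S+3\delta=2n+(n-p)(3d-1)\le n(1+3d)$, so
\[
\lambda\ge\frac{12}{5(1+3d)}\ge\frac65-\frac{2d}3 .
\]
The second inequality is equivalent to $15d^2-22d+9\ge0$, which holds because the discriminant is negative. Thus $1+\kappa-\lambda\le2d/3$ and $H\le-\delta+2\delta/3$.
\end{enumerate}

\paragraph{Global uniqueness.}
If $4P_*\ge S^2$, then $I=(0,S)$ and $\delta$ vanishes at no more than one point. By (\ref{key}), $Y$ is strictly decreasing on $I$.

If $4P_*<S^2$, then $I=(0,n_-]\cup[n_+,S)$, where $n_\pm$ are the roots of $n(S-n)=P_*$. The function $Y$ is strictly decreasing on each interval, and we must compare the two. At both $n_-$ and $n_+$ we have $\delta=0$ and $W=S+2\sqrt{P_*}\,u$. Therefore $Y(n_-)=Y(n_+)$. All other values on the first interval lie above this common value, and all other values on the second lie below it. The only coincidence is between $n_-$ and $n_+$ themselves, and these points are unphysical because $\delta=0$.

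In both cases $Y$ determines $n$. Finally, the successive changes of variables
\[
(L,n,p,f)\to(L,S,n,Q)\to(L,S,n,X)\to(L,S,Y,X)
\]
have nonzero Jacobians on $\Theta$, because $n>0$, $\partial_QX>0$ and $dY/dn<0$. The inverse map is thus analytic, which completes the proof.

The proof is also a procedure. One solves the monotone equation $Y(n)=Y_{\rm measured}$ along (\ref{family}), for instance by bisection, and reads the masses from (\ref{masses}).

Three endpoints can never suffice. The endpoint of a continuous variable is the maximum, over a fixed compact set of decay angles, of a continuous function of the angles and masses. It is therefore continuous in the masses. By invariance of domain, no continuous map from an open subset of $\mathbb R^4$ to $\mathbb R^3$ is injective.

\subsection{Why the exponents are 5 and 4}
\label{sec:exponents}

Replace (\ref{variables}) by $m_{\ell\ell}^\mu\,m_{j\ell_n}m_{j\ell_f}$ and $m_{\ell\ell}(m_{j\ell_n}+m_{j\ell_f})^\nu$, with real $\mu,\nu>0$. The endpoints remain analytic on $\Theta$. Nevertheless, \emph{duplicate spectra exist unless}
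\begin{equation}
1+\frac1\mu=\frac{\nu(\nu+2)}{4(\nu+1)} .
\label{tuning}
\end{equation}

Indeed, the powers in (\ref{XY}) become $\mu/2$ and $1/\nu$. In (\ref{kappa}) the number $5$ becomes $\mu$, and (\ref{H}) holds with $b^{1+1/\nu}$ in place of $b^{5/4}$ and with the same definition $\lambda=(u/b)\sqrt{n/p}$. Consider the family (\ref{family}) with $P_*=S^2/4$. It passes through the point $n=p=f$ on the boundary of $\Theta$. There $\kappa=1/\mu$ and $W=S(1+u)$, so the maximum defining $Y$ is at $u=\nu/(\nu+2)$, and $\lambda$ equals the right-hand side of (\ref{tuning}).

Let $c$ be the value of $\lambda-\kappa-1$ at this point, and put $n=S/2+\tau$. Then $P=P_*-\tau^2$ and $\delta=O(\tau^2)$, so
\[
H=-2c\,\tau+O(\tau^2).
\]
If (\ref{tuning}) fails, then $c\ne0$ and $Y$ has a strict local extremum at $\tau=0$. It therefore takes equal values at points on opposite sides. For small $\tau\neq0$ these points are physical, since $0<\delta<n$.

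Eq.~(\ref{tuning}) reads $\mu=4(\nu+1)/(\nu^2-2\nu-4)$. This is negative for $\nu=1,2,3$, equals $5$, $\frac{24}{11}$, $\frac75$, $\frac{32}{31}$ for $\nu=4,5,6,7$, and lies between $0$ and $1$ for $\nu\ge8$. So $(5,4)$ is the only solution in positive integers. In particular, avoiding piecewise-defined endpoints is not by itself enough to avoid duplicates.

\subsection{The optimal statistical precision}
\label{sec:precision}

We now ask how well $N$ independent signal events can determine the masses. Write an event as
\[
(x,y,z)=(m^2_{j\ell_n},\,m^2_{\ell\ell},\,m^2_{j\ell_f}),\qquad a=x/n,\quad b=y/L .
\]
Let $\phi$ be the azimuth of the jet about the near lepton in the $C$ frame, measured from the far lepton. The spherical law of cosines, with (\ref{angles}) and (\ref{gamma}), gives
\begin{equation}
z=z_1+z_2-2\sqrt{z_1z_2}\cos\phi,\qquad z_1=pa(1-b),\quad z_2=fb(1-a).
\label{z}
\end{equation}
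For isotropic decays $a$, $b$ and $\phi$ are independent and uniform. This reproduces the known allowed region and density \cite{Agrawal,Kim,Debnath1}:
\begin{gather}
\Omega_\theta=\{0\le a,b\le1,\ \Delta_\theta\ge0\},\qquad
\rho_\theta=\frac1{\pi nL\sqrt{\Delta_\theta}},\label{density}\\
\Delta_\theta=4z_1z_2-(z-z_1-z_2)^2=4z_1z_2\sin^2\phi .\label{Delta}
\end{gather}

We allow three complications.
\begin{itemize}
\item The true density is $w\rho_\theta$, where the unknown function $w$ describes spin correlations and acceptance. We assume only fixed bounds $0<w_-\le w\le w_+$.
\item Each event is known only up to a group $\Gamma$ of permutations of $(x,y,z)$. The near-far ambiguity is the exchange $x\leftrightarrow z$. For three indistinguishable jets, $\Gamma$ contains all six permutations.
\item Each recorded point may be displaced arbitrarily, by a distance of at most $\eta\ge0$.
\end{itemize}
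Let $U_\theta=\bigcup_{\sigma\in\Gamma}\sigma\Omega_\theta$, and fix any compact convex search range $\mathcal K\subset\Theta$ containing the true $\theta$. We use a minimum-volume fit, a familiar device in the estimation of supports:
\begin{equation}
\hat\theta\ \text{ minimizes }\vol U_{\theta'}\text{ over all }\theta'\in\mathcal K\text{ with every recorded event within }\eta\text{ of }U_{\theta'} .
\label{estimator}
\end{equation}
The fit needs neither $w$ nor an assignment of the particles. Our second result consists of matching bounds.

\begin{quote}\em
There are positive constants $c_0,c_1,c_2$, depending only on $\mathcal K$ and $w_\pm$, such that for every $\theta\in\mathcal K$, every $N$ and every $\epsilon>c_0\eta$,
\begin{equation}
\Pr\bigl(|\hat\theta-\theta|>\epsilon\bigr)\le c_1\exp\bigl(-c_2N\sqrt\epsilon\,\bigr).
\label{upper}
\end{equation}
Conversely, let $w=1$ and $\eta=0$, and let the order of the particles be known. For every $\theta\in\Theta$ there are $c_3>0$ and spectra $\theta_N=\theta+O(N^{-2})$ with the following property. Any estimator of any one of the four masses errs by at least $c_3N^{-2}$, with probability at least $1/4$, at $\theta$ or at $\theta_N$.
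\end{quote}

The proofs are in Appendices~\ref{app:separation}--\ref{app:lower}. By (\ref{masses}), the fit gives all four masses, and hence the overall mass scale, with errors of order $N^{-2}+\eta$. At $\eta=0$ this rate is optimal. Losing all information on the order of the visible particles creates no duplicate spectra and does not change the rate.

The exponent is the one known in statistics for locating an inverse square root singularity of a one-dimensional density \cite{Polfeldt,IH}. What has to be shown here is that the singular surface controls all four parameters, globally, after up to six copies of the allowed region have been superimposed.

\section{Numerical examples}
\label{sec:examples}

Table~\ref{tab} lists the new endpoints at the CMS study points LM1 and LM6 used in \cite{MMPP}, and at their partners LM1$'$ and LM6$'$ under (\ref{fake}). The entries are direct evaluations of (\ref{X}), (\ref{Y}) and (\ref{cubic}); no events were simulated.

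\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & LM1 & LM1$'$ & LM6 & LM6$'$\\ \hline
$m_A$ & \multicolumn{2}{c|}{94.9} & \multicolumn{2}{c|}{158.15}\\ \hline
$m_B$ & 118.9 & 143.35 & 291.0 & 165.65\\ \hline
$m_C$ & \multicolumn{2}{c|}{179.6} & \multicolumn{2}{c|}{304.8}\\ \hline
$m_D$ & \multicolumn{2}{c|}{561.6} & \multicolumn{2}{c|}{861.9}\\ \hline\hline
$\xi$ in (\ref{X}) & 0.0685 & 0.0965 & 0.1321 & 0.0472\\ \hline
$u$ in (\ref{cubic}) & 0.502 & 0.550 & 0.550 & 0.410\\ \hline\hline
$L^{1/2}$ & \multicolumn{2}{c|}{81.1} & \multicolumn{2}{c|}{76.1}\\ \hline
$S^{1/2}$ & \multicolumn{2}{c|}{452} & \multicolumn{2}{c|}{689}\\ \hline
$X^{1/2}$ & 258 & 260 & 296 & 288\\ \hline
$Y^{1/2}$ & 556 & 571 & 785 & 745\\ \hline
\end{tabular}
\caption{Masses and endpoints in GeV. The parameters $\xi$ and $u$ are dimensionless.}
\label{tab}
\end{table}

The two members of each pair agree on all four basic endpoints of \cite{MMPP}. Their values of $Y$ differ by about $5\%$ for LM1 and $10\%$ for LM6.

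Eq.~(\ref{H}) also gives the local sensitivity of the last step of the inversion. At fixed $S$ and $X$ one has $d\ln Y/d\ln n=bH/W$, which is about $-0.15$ at LM1 and $-0.38$ at LM6. A relative error on $Y$ is thus magnified in $n$ by factors of about $7$ and $3$, respectively. The masses (\ref{masses}) also contain $1/\delta^2$, so the poor conditioning at $R_{BC}\to1$ noted in \cite{MMPP} remains.

\section{Summary and conclusions}
\label{sec:conclusions}

We have answered two questions about the chain (\ref{chain}).
\begin{enumerate}
\item \emph{The number of endpoints needed for a unique spectrum is exactly four.} The method of \cite{MMPP} needs five, one of them in the interior of a histogram. Our four are absolute maxima of polynomials in the invariant masses, and each has a single formula. The two new edges are also steeper than the $S$ and $f$ edges (Appendix~\ref{app:edges}). The price is that the inversion requires solving one monotone equation instead of evaluating rational formulas.
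\item \emph{The optimal error with $N$ ideal events is of order $N^{-2}$.} The fit (\ref{estimator}) attains this rate with unknown spin correlations of bounded weight and with any ordering ambiguity, including three indistinguishable jets.
\end{enumerate}

Both results assume the on-shell topology, narrow widths and a pure signal sample. The $N^{-2}$ behavior is guaranteed only until the error reaches the resolution $\eta$, and we have not evaluated the constants in (\ref{upper}). The fit (\ref{estimator}) would have to be modified to tolerate background events. How either method compares with existing ones in a real detector is a question for simulation.

\appendix
\section{Appendix: Edge shapes and statistical bounds}
\label{app}

\subsection{Shapes of the edges}
\label{app:edges}

The fraction of events within $\epsilon$ of $V_p^{max}$ or of $V_s^{max}$ is of order $\epsilon^{3/2}$.

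To show this, describe an event by $b$ and by the jet direction $\mathbf e$ in the $C$ frame, relative to the lepton directions $\mathbf e_n,\mathbf e_f$. The density on $[0,1]\times S^2$ is bounded above and below. By Section~\ref{sec:conditional}, each variable has a single maximum, at which $0<b<1$ and $-\mathbf e$ is a positive combination of $\mathbf e_n$ and $\mathbf e_f$.

At fixed $b$, both $x$ and $z$ are affine in $\mathbf e$. Hence $F=\ln x+\ln z$ and $F=\sqrt x+\sqrt z$ are concave functions of $\mathbf e\in\mathbb R^3$ near the maximum. There $\nabla F$ is parallel to $\mathbf e$ and is a negative combination of $\mathbf e_n$ and $\mathbf e_f$, so $\mathbf e\cdot\nabla F>0$. The second derivative of $F$ along any great circle is then at most $-\mathbf e\cdot\nabla F<0$. The remaining maximization over $b$ is nondegenerate too, so the full Hessian is negative definite. The events within $\epsilon$ of the endpoint thus fill a three-dimensional region of linear size $\sqrt\epsilon$, as claimed.

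For comparison, the densities at the edges $S$ and $f$ vanish linearly \cite{MMPP}, which gives fractions of order $\epsilon^2$. The sample maxima therefore estimate $L$, $S$, $V_p^{max}$ and $V_s^{max}$ with errors of order $N^{-1}$, $N^{-1/2}$, $N^{-2/3}$ and $N^{-2/3}$.

\subsection{Separation of the allowed regions}
\label{app:separation}

In this subsection and the next, $\lesssim$ and $\gtrsim$ hide positive constants which depend only on $\mathcal K$ and $w_\pm$. We prove that the symmetric difference of two allowed regions satisfies
\begin{equation}
\vol(U_\theta\,\triangle\,U_{\theta'})\gtrsim|\theta-\theta'|,\qquad\theta,\theta'\in\mathcal K .
\label{separation}
\end{equation}

We first note some consequences of (\ref{z})--(\ref{Delta}). The set $\Omega_\theta$ is compact, is the closure of its interior, and varies continuously with $\theta$. A point of $\Omega_\theta$ with $\Delta_\theta>0$ has $0<a,b<1$. It is therefore an interior point, and stays one under small changes of $\theta$. In particular $\partial\Omega_\theta\subset\{\Delta_\theta=0\}$. This surface has zero volume, so $\vol U_\theta$ and the left-hand side of (\ref{separation}) are continuous. The minimum in (\ref{estimator}) thus exists, since it is taken over a compact set containing the true $\theta$.

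\paragraph{The polynomial determines the spectrum and the order.}
We have $-\Delta_\theta=z^2-2z(z_1+z_2)+(z_1-z_2)^2$, where
\[
z_1+z_2=\frac pn\,x+\frac fL\,y-\frac{p+f}{nL}\,xy,\qquad
z_1-z_2=\frac pn\,x-\frac fL\,y+\frac{\delta}{nL}\,xy .
\]
This polynomial is irreducible, because it is a monic quadratic in $z$ whose discriminant $16pf\,a(1-a)b(1-b)$ is not a square. Its coefficients of $xz$, $yz$, $xyz$ and $x^2y$ give $p/n$, $f/L$, $(p+f)/nL$ and $\delta/nL$. The last two give $p/nL$ and $f/nL$, and the first two then give $L$ and $n$. So $\theta$ is a smooth function of the coefficients. This has two consequences.
\begin{enumerate}
\item[(i)] For $h\ne0$, the polynomial $h\cdot\nabla_\theta\Delta_\theta$ is nonzero. It is at most linear in $z$, so it is not divisible by $\Delta_\theta$.
\item[(ii)] If $\Delta_{\theta'}\circ\sigma$ is proportional to $\Delta_\theta$ for a permutation $\sigma$, then $\sigma$ is the identity and $\theta'=\theta$. Indeed, the only quartic monomial is $x^2y^2$, so $\sigma$ fixes $z$. The $z^2$ term then shows that the factor of proportionality is $1$. In $-\Delta_\theta$ the coefficient of $x^2y$ is always positive and that of $xy^2$ is always negative, so $\sigma$ cannot exchange $x$ and $y$.
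\end{enumerate}

\paragraph{A piece of the boundary is exposed.}
Fix $\theta_0\in\mathcal K$. By (ii), the permuted copies of $\{\Delta_{\theta_0}=0\}$ are distinct irreducible surfaces. Their pairwise intersections have dimension at most one, as do the copies of $\{\Delta_{\theta_0}=\partial_z\Delta_{\theta_0}=0\}$. These sets cannot cover $\partial U_{\theta_0}$, whose projection on the $(x,y)$ plane contains a rectangle.

Choose a point of $\partial U_{\theta_0}$ outside them. After a permutation in $\Gamma$ it lies on $\partial\Omega_{\theta_0}$, with $z_1z_2>0$. It is not on the boundary of another copy of $\Omega_{\theta_0}$. It is not in the interior of one either, since it belongs to $\partial U_{\theta_0}$. Hence in a small box around this point, and for all $\theta$ near $\theta_0$, the set $U_\theta$ is the region on one fixed side of a smooth graph
\[
z=\zeta(x,y;\theta)=z_1+z_2\pm2\sqrt{z_1z_2},\qquad(x,y)\in E,
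\]
with a fixed sign and a fixed rectangle $E$. By irreducibility, a polynomial which vanishes on the graph at $\theta_0$ is divisible by $\Delta_{\theta_0}$.

\paragraph{Nearby spectra.}
The expression $\|h\|=\int_E|h\cdot\nabla_\theta\zeta(x,y;\theta_0)|\,dx\,dy$ is a norm. For if $\|h\|=0$, then $h\cdot\nabla_\theta\Delta_{\theta_0}$ vanishes on the graph, and (i) forces $h=0$. As $\theta,\theta'\to\theta_0$,
\[
\vol(U_\theta\triangle U_{\theta'})\ge\int_E|\zeta(\theta)-\zeta(\theta')|\,dx\,dy=\|\theta-\theta'\|+o(|\theta-\theta'|).
\]
Since $\mathcal K$ is compact, this proves (\ref{separation}) in a neighborhood of the diagonal of $\mathcal K\times\mathcal K$.

\paragraph{Distant spectra.}
Suppose $\vol(U_{\theta_0}\triangle U_{\theta'})=0$. Both sets are closures of their interiors, so they coincide. The exposed graph then lies in $\partial U_{\theta'}$, on which $\prod_\sigma\Delta_{\theta'}\circ\sigma$ vanishes. Thus $\Delta_{\theta_0}$ divides one of the factors, and (ii) gives $\theta'=\theta_0$. The left-hand side of (\ref{separation}) is therefore positive off the diagonal. Continuity and compactness complete the proof.

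\subsection{The upper bound on the error}
\label{app:upper}

We use three published results.
\begin{enumerate}
\item[(a)] Within a fixed ball in $\mathbb R^3$, the points at distance at most $\eta$ from the zero set of a nonzero polynomial of bounded degree have volume $O(\eta)$, uniformly in the coefficients \cite{Wongkew}.
\item[(b)] The fibers of a semialgebraic set form a family of finite Vapnik--Chervonenkis (VC) dimension \cite{Dries}.
\item[(c)] For such a family and any $\alpha>0$, the probability that $k$ independent points from a common distribution all miss some member of probability at least $\alpha$ is at most $c\,e^{-c'k}$. The positive constants $c,c'$ depend only on $\alpha$ and the VC dimension \cite{Blumer}.
\end{enumerate}

We also need two elementary estimates:
\begin{equation}
\Delta_\theta\lesssim|\theta-\theta'|\quad\text{on }\Omega_\theta\setminus\Omega_{\theta'},\qquad\qquad
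\Pr(\Delta_\theta\le\tau)\lesssim\sqrt\tau .
\label{layer}
\end{equation}
For the first, take a point of $\Omega_\theta\setminus\Omega_{\theta'}$ and move the parameters along the segment from $\theta$ to $\theta'$. At the last parameter value for which the point is allowed, $\Delta$ vanishes there. The mean value theorem gives the bound. For the second, (\ref{Delta}) shows that at fixed $a,b$ the probability under $\rho_\theta$ is at most $\sqrt{\tau/(4z_1z_2)}$. The average of $(z_1z_2)^{-1/2}$ over $a$ and $b$ is $\pi^2/\sqrt{pf}$, and the weight adds a factor of at most $w_+$.

Now let $\epsilon>c_0\eta$. Call $\theta'\in\mathcal K$ a \emph{competitor at scale} $\epsilon$ if
\[
\vol U_{\theta'}\le\vol U_\theta\qquad\text{and}\qquad\epsilon<|\theta'-\theta|\le2\epsilon .
\]
For a competitor, $U_\theta\setminus U_{\theta'}$ accounts for at least half of the volume in (\ref{separation}). It is the union of at most six copies of $\Omega_\theta\setminus U_{\theta'}$, so the latter set has volume $\gtrsim\epsilon$. By (a), if $c_0$ is large enough, the same is true of its subset
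\[
\Lambda(\theta')=\{\omega\in\Omega_\theta:\ {\rm dist}(\omega,U_{\theta'})>2\eta\}.
\]
By (\ref{layer}), all these sets lie in one layer $T=\{\omega\in\Omega_\theta:\Delta_\theta\le{\rm const}\cdot\epsilon\}$. On $T$ the event density is $\gtrsim\epsilon^{-1/2}$. Consequently, whenever a competitor exists,
\begin{equation}
\sqrt\epsilon\ \lesssim\ \Pr\Lambda(\theta')\ \le\ q\equiv\Pr T\ \lesssim\ \sqrt\epsilon .
\end{equation}
Each $\Lambda(\theta')$ therefore carries at least a fixed fraction $\alpha$ of the probability of $T$, with $\alpha$ independent of $\epsilon$.

If $\hat\theta$ is a competitor, then $\Lambda(\hat\theta)$ contains no true event, because every true event is within $2\eta$ of $U_{\hat\theta}$. The sets $\Lambda$ are the fibers of one semialgebraic set, with parameters $\theta,\theta',\eta$. Condition on the number $k$ of true events in $T$, and apply (b) and (c) to the conditional distribution on $T$. Averaging over the binomial distribution of $k$ gives
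\[
\Pr(\hat\theta\text{ is a competitor at scale }\epsilon)\le c\,\bigl[1-q(1-e^{-c'})\bigr]^N\le c\,e^{-c_2N\sqrt\epsilon}.
\]
The true $\theta$ is admissible in (\ref{estimator}), so $\vol U_{\hat\theta}\le\vol U_\theta$ always holds. If $|\hat\theta-\theta|>\epsilon$, then $\hat\theta$ is thus a competitor at one of the scales $2^i\epsilon$, $i\ge0$. Summing over $i$ proves (\ref{upper}) for $N\sqrt\epsilon\ge1$. For $N\sqrt\epsilon<1$ it holds once $c_1\ge e^{c_2}$.

\subsection{The lower bound on the error}
\label{app:lower}

We use Le Cam's two-point argument (see \cite{Tsybakov}). Compare $\theta$ with
\[
\theta(s)=\bigl(L,\ n,\ (1+s)p,\ (1+s)f\bigr),
\]
which is in $\Theta$ for small $s>0$. By (\ref{masses}), $m_B^2$ and $m_C^2$ are divided by $1+s$, while $m_B^2-m_A^2$ and $m_D^2-m_C^2$ do not change. Each of the four masses thus moves at first order in $s$. By (\ref{z}), the only effect on the events is $z\to(1+s)z$.

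At fixed $a,b$, the density of $z$ is $1/\bigl(\pi\sqrt{(z-z_-)(z_+-z)}\bigr)$, where $z_+\le f$ and $z_+-z_-=4\sqrt{z_1z_2}$. An interval of length $l\le z_+-z_-$ has probability at most
\[
\frac2\pi\arcsin\sqrt{\frac{l}{z_+-z_-}}\le\sqrt{\frac{l}{z_+-z_-}},
\]
and the last bound is trivially valid for longer intervals. The rescaling moves $z$ by at most $sf$. The two cumulative distributions therefore differ by at most $\frac12\sqrt{sf}\,(z_1z_2)^{-1/4}$.

The quadratics under the square roots in the two densities differ by a linear function of $z$. Hence the set where the original density exceeds the rescaled one consists of at most two intervals. The total variation distance at fixed $a,b$ is then at most $2\sqrt{sf}\,(z_1z_2)^{-1/4}$. This is integrable over $a$ and $b$, so the distance is $O(\sqrt s)$ for one event and $O(N\sqrt s)$ for $N$ events.

Take $\theta_N=\theta(s_0/N^2)$, with $s_0$ so small that the last distance is at most $1/2$. Each mass differs between $\theta$ and $\theta_N$ by at least $2c_3N^{-2}$, for some $c_3>0$. Suppose an estimator errs by less than $c_3N^{-2}$ with probability above $3/4$ under $\theta$. The same set of samples has probability above $1/4$ under $\theta_N$, and on that set the error under $\theta_N$ exceeds $c_3N^{-2}$. This proves the converse statement of Section~\ref{sec:precision}.

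\end{document}
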